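\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cR}{\mathcal R}

\title{The Exact Variation Constraint for Random Locations\\ of Periodic Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the possible distributions of intrinsic location functionals of periodic stationary processes, over an interval of any length. Shen, Shen and Wang identified this set as a closed convex hull and left its explicit description open. We first show that, on an interval shorter than the period, membership is equivalent to one strengthened total variation constraint. Its correction term is the value of a packing problem for the variation of the density. We then prove the analogous result for invariant functionals, and obtain closed-form criteria for several classes of densities. Finally, we show that the general criterion contains every joint mixability problem with bounded marginals, and that deciding membership is NP-hard.
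\end{abstract}

\section{\textbf{Introduction}}

Stationarity restricts the distribution of a random location in ways that do not depend on the particular process. Samorodnitsky and Shen \cite{SS12,SS13a} discovered this for the location of the path supremum over $[0,T]$, whose density $f$ must satisfy
\begin{equation}\label{TV}
\TV_{(t_1,t_2)}(f)\le f(t_1)+f(t_2),\qquad 0<t_1<t_2<T.
\end{equation}
In \cite{SS13b} they extended this \emph{variation constraint} to all intrinsic location functionals, a class that also contains the first and last hitting times. Shen \cite{Shen16} represented these functionals by ordered random sets, and Luo, Shen and Shen \cite{LSS} derived the constraint from a conservation law.

The periodic case was studied by Shen, Shen and Wang \cite{SSW}. For period $1$ and $T\le1$, their main theorem identifies the set $I_T$ of possible distributions with the closed convex hull of a set $E_T$ of distributions with integer-valued densities. They showed that \eqref{TV} does not suffice for membership in $I_T$, and gave sufficient conditions for non-increasing densities in terms of joint mixability. They also pointed out that no explicit analytical description of $I_T$ was known \cite[Remark 3.8]{SSW}. We are not aware of later progress on this question.

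In this paper we give such a description. For $T<1$, a distribution $F$ with a bounded density $f$ satisfying \eqref{TV} belongs to $I_T$ if and only if
\begin{equation}\label{intro}
\TV_{(0,T)}(f)+2F([0,T])\le f(0+)+f(T-)+2\rho(F).
\end{equation}
To define $\rho(F)$, regard each decrease of $f$ at $t$ as an item of length $t$, and each increase as an item of length $T-t$. Roughly speaking, $\rho(F)$ is the largest fractional number of groups that can be formed from these items, when the total length of each group must be one of
\[
1,\quad 1+(1-T),\quad 1+2(1-T),\quad\dots.
\]
The full result, Theorem \ref{main}, covers unbounded densities and every $T>0$.

The difficulty in passing from $E_T$ to its convex hull is cancellation. An increase of one density and a decrease of another can annihilate each other in a mixture, and leave no trace in $f$. We organize these cancellations into a graph. Only the tree components of the graph matter, and a tree with $k$ edges leaves behind items of total length $1+k(1-T)$. The resulting criterion involves only the variation that is visible in $f$.

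The criterion often reduces to a closed form. It holds whenever $f-1$ satisfies \eqref{TV}, and the constant $1$ is optimal. For $T\le1$ it holds for every convex density. For step densities with generic jump points and no boundary atoms, $\rho(F)=0$. In general $\rho(F)$ remains a variational quantity, and we show that this reflects the nature of $I_T$: membership is NP-hard to decide.

Several of our tools have precedents. Decompositions of densities into blocks are used in \cite{SS12,SSW}. The packing problem is a relative of the linear program of Gilmore and Gomory \cite{GG}, and of the perfect packing of distributions studied by Rhee \cite{Rhee}. The weights in Example \ref{exsaw} are modelled on the subadditive functions of Gomory and Johnson \cite{GJ}.

The paper proceeds as follows. Section 2 recalls the results of \cite{SSW} and sets up the block decomposition. Section 3 contains the main theorem and its first consequences. Section 4 treats invariant intrinsic location functionals. Section 5 deals with convex densities and joint mixability.

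\section{\textbf{Notation and preliminaries}}

All processes are stationary, with continuous or c\`adl\`ag paths of period $1$. Let $H$ be a set of such paths, closed under the shifts $\theta_ag=g(\cdot+a)$ and equipped with the cylindrical $\sigma$-field.

\begin{definition}[\cite{SS13b}]
An \emph{intrinsic location functional} assigns to each $g\in H$ and each non-degenerate compact interval $I$ a point $L(g,I)\in I\cup\{\infty\}$, measurably in $g$, subject to the following rules:
\begin{enumerate}
\item $L(g,I)=L(\theta_ag,I-a)+a$ for all $a\in\mathbb R$;
\item if $I'\subseteq I$ and $L(g,I)\in I'$, then $L(g,I')=L(g,I)$;
\item if $I'\subseteq I$ and $L(g,I')\ne\infty$, then $L(g,I)\neq\infty$.
\end{enumerate}
\end{definition}

Fix $T>0$ and put $S=1-T$. Let $I_T$ be the set of distributions of $L(\mathbf X,[0,T])$, over all functionals $L$ and all processes $\mathbf X$. Let $A_T$ be the set of distributions on $[0,T]\cup\{\infty\}$ that have on $(0,T)$ a c\`adl\`ag density $f$ satisfying \eqref{TV}. The point $\infty$ is isolated, and $C(\cdot)$ denotes the weakly closed convex hull.

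Let $E_T$ consist of those $F\in A_T$ with integer-valued $f$ that have the following property. If $F([0,T])>0$, and $F$ is not concentrated on $[0,t]$ or on $[t,T]$ for any $t\in(0,T)$, then $f\ge1$; if in addition $F(\{\infty\})>0$, then $f-1$ satisfies \eqref{TV}. Let $E_T^1$ consist of the members of $E_T$ with $f\ge1$ and no mass at $\infty$.

\begin{theorem}[{\cite[Proposition 3.2, Theorems 3.5 and 3.6]{SSW}}]\label{old}
Let $T\le1$. For an ergodic process, the distribution of any intrinsic location functional on $[0,T]$ lies in $E_T$. Moreover, $I_T=C(E_T)$.
\end{theorem}

We write $|\cdot|$ for the total mass of a measure, $\ell_J$ for Lebesgue measure on $J$, and $\ell=\ell_{[0,T]}$. Suppose that $F$ has a c\`adl\`ag density $f$ of locally bounded variation on $(0,T)$, with Jordan decomposition $\mathrm df=\mu^+-\mu^-$. Set $q=F([0,T])$ and define the \emph{slack}
\begin{equation}\label{slack}
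c=c(F)=f(t)-\mu^+((0,t])-\mu^-((t,T)),
\end{equation}
which does not depend on $t\in(0,T)$. For $t_1<t<t_2$ we have
\[
f(t_1)+f(t_2)-(\mu^++\mu^-)((t_1,t_2])=2\big[f(t)-\mu^+((t_1,t])-\mu^-((t,t_2])\big],
\]
and the right side decreases to $2c$ as $t_1\downarrow0$ and $t_2\uparrow T$. Hence $F\in A_T$ if and only if $c\ge0$, and $f-1$ satisfies \eqref{TV} if and only if $c\geq1$. For $F\in A_T$ with bounded $f$,
\[
2c=f(0+)+f(T-)-\TV_{(0,T)}(f).
\]

Let $K$ be the disjoint union of two copies of $[0,T]$. We view its points as \emph{left blocks} $[0,x]$ and \emph{right blocks} $[x,T]$, where $0\le x\le T$. For $z\in K$, let $|z|$ be its length and $U_z$ the uniform distribution on it, which is a point mass if $|z|=0$. For a finite measure $\Gamma$ on $K$ put
\[
B\Gamma=\int U_z\,\Gamma(\mathrm dz).
\]
The map $B$ is linear and weakly continuous, and it preserves mass. With $m_z=|z|\delta_z$ we have $Bm_z=\ell_z$. To $F\in A_T$ we attach the measure
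\[
\Gamma_F=F(\{0\})\delta_{[0,0]}+F(\{T\})\delta_{[T,T]}+\int m_{[0,x]}\,\mu^-(\mathrm dx)+\int m_{[x,T]}\,\mu^+(\mathrm dx).
\]
By \eqref{slack},
\begin{equation}\label{canon}
F=c\ell+B\Gamma_F+(1-q)\delta_\infty,\qquad |\Gamma_F|=q-cT.
\end{equation}
Any other representation of this kind differs from \eqref{canon} by cancelling pairs of blocks.

\begin{proposition}\label{cancel}
Let $F=c'\ell+B\Gamma'+p\delta_\infty$ be a probability distribution, with $c',p\ge0$ and $\Gamma'\geq0$. Then $F\in A_T$, and there is a finite measure $\kappa$ on $[0,T]$ such that
\begin{equation}\label{kappa}
c(F)=c'+|\kappa|,\qquad \Gamma'=\Gamma_F+\int\big(m_{[0,x]}+m_{[x,T]}\big)\,\kappa(\mathrm dx).
\end{equation}
\end{proposition}

\begin{proof}
The masses of $\Gamma'$ at $[0,0]$ and $[T,T]$ are $F(\{0\})$ and $F(\{T\})$. Write the rest of $\Gamma'$ as $\int m_{[0,x]}\nu^-(\mathrm dx)+\int m_{[x,T]}\nu^+(\mathrm dx)$, with $\nu^-$ on $(0,T]$ and $\nu^+$ on $[0,T)$. Then
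\[
f(t)=c'+\nu^+([0,t])+\nu^-((t,T])<\infty.
\]
By the minimality of the Jordan decomposition, $\nu^\pm=\mu^\pm+\kappa$ on $(0,T)$ for some $\kappa\ge0$. Set $\kappa(\{0\})=\nu^+(\{0\})$ and $\kappa(\{T\})=\nu^-(\{T\})$. Substitution in \eqref{slack} gives \eqref{kappa}.
\end{proof}

\begin{definition}\label{fam}
A \emph{family} is a finite measure on $K$ of the form
\[
\xi=a\delta_{[0,0]}+b\delta_{[T,T]}+\sum_im_{z_i},
\]
where $a,b\ge0$ and $(z_i)$ is a finite or countable list of blocks, with repetitions allowed. Its \emph{length} is $|\xi|$. It is \emph{one-sided} if it is carried by one of the two copies of $[0,T]$, and \emph{covering} if $B\xi\ge\ell$.

For an integer $k\ge0$, the pair $(k,\xi)$ is \emph{resonant} if $|\xi|=1+kS$ and, when $k=0$, the family $\xi$ is one-sided or covering. The set of resonant pairs is denoted by $\cR$.
\end{definition}

Since $m_z=0$ when $|z|=0$, we may regard every family as containing infinitely many copies of $[0,0]$ and $[T,T]$. A family has a longest block on each side. It is therefore covering if and only if it contains blocks $[0,x]$ and $[y,T]$ with $y\le x$.

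\begin{remark}\label{compact}
A finite measure $\xi$ is a family exactly when $|z|^{-1}\xi(\mathrm dz)$ is integer-valued on $\{|z|>0\}$. This property is preserved under weak limits, as are the properties of being one-sided and covering. Thus the families of length at most $M$ form a compact set, and $\cR$ is closed.

In particular, let $\lambda_n$ be measures on the pairs $(k,\xi)$ with $|\xi|\le k+1$, and suppose that $\sup_n\int(k+1)\dd\lambda_n<\infty$. They are tight, so along a subsequence they converge weakly to some $\lambda$. Along this subsequence $|\lambda_n|\to|\lambda|$, and $\int h\dd\lambda\le\liminf\int h\dd\lambda_n$ for every continuous $h\ge0$.
\end{remark}

\begin{proposition}\label{kinds}
The set $E_T$ consists of the distributions of the following three kinds:
\begin{enumerate}
\item $\delta_\infty$;
\item $B\xi$, where $(0,\xi)\in\cR$;
\item $\ell+B\xi+p\delta_\infty$, where $\xi$ is a family, $p\ge0$ and $|\xi|+p=S$.
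\end{enumerate}
The set $E_T^1$ consists of the distributions $B\xi$ with $\xi$ covering and $|\xi|=1$.
\end{proposition}

\begin{proof}
If $F\in E_T$, then $\Gamma_F$ is a family and $c$ is an integer. If $c\ge1$, then $F$ is of the third kind, since copies of $\ell$ can be treated as blocks. Suppose $c=0$ and $F\ne\delta_\infty$. The definition of $E_T$ then forces $q=1$, and forces $\Gamma_F$ to be one-sided or covering.

Conversely, all three kinds have integer-valued densities and lie in $A_T$ by Proposition \ref{cancel}. The third kind has $c\ge1$. A covering family gives $f\ge1$. A one-sided family that is not covering gives a distribution concentrated on some $[0,t]$ or $[t,T]$. The statement about $E_T^1$ follows in the same way.
\end{proof}

We next extend the identity in Theorem \ref{old} to long intervals, which are discussed briefly in \cite[Remark 3.4]{SSW}.

\begin{proposition}\label{long}
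The identity $I_T=C(E_T)$ holds for every $T>0$.
\end{proposition}

\begin{proof}
Let $T>1$, and let $U$ be uniform on $[0,1)$ and independent of $\mathbf X$. Since $\theta_U\mathbf X$ has the law of $\mathbf X$, each member of $I_T$ is a mixture of the laws $G_g$ of $\tau(U)-U$, where $\tau(a)=L(g,[a,a+T])$ and $g\in H$.

Suppose that $|a-a'|<\varepsilon$ and that $\tau(a)-a$ and $\tau(a')-a'$ both lie in $(\varepsilon,T-\varepsilon)$. Restriction to the intersection of the two intervals gives $\tau(a)=\tau(a')$. Hence $\tau$ takes countably many values on $\{a:0<\tau(a)-a<T\}$. On each level set, $a\mapsto\tau(a)-a$ is a reflection. So $G_g$ has an integer-valued density on $(0,T)$.

The ergodic process $\theta_Ug$ also has period $N$, for any integer $N>T$. Rescale time by $N$ and apply Theorem \ref{old}. It shows that $G_g\in A_T$, and that $G_g$ equals $\delta_\infty$, or is concentrated on some $[0,t]$ or $[t,T]$, or has density at least $1/N$. In the last case the density would be at least $1$, which is impossible. Thus $G_g\in E_T$.

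Conversely, $E_T$ now consists of $\delta_\infty$ and the laws $B\xi$ with $\xi$ one-sided of length $1$. It is compact, so each member of $C(E_T)$ is a mixture of these laws. Given $\xi$, place consecutive disjoint open arcs on the circle of perimeter $1$, whose lengths are those of its blocks in decreasing order. Let $g_\xi$ be the distance to the complement of the arcs. It depends measurably on $\xi$.

Let $L(g,I)$ be the first zero of $g$ in $I$ if $g\ge0$ everywhere, and the last time in $I$ at level $-1$ otherwise. A uniform shift of $g_\xi$ produces $B\xi$ for a left family, and a uniform shift of $-1-g_\xi$ does so for a right family. The constant path $1$ produces $\delta_\infty$. Choosing among these paths at random realizes every mixture.
\end{proof}

\section{\textbf{Distributions of intrinsic location functionals}}

\begin{definition}
A \emph{packing} of $F\in A_T$ is a finite measure $\lambda$ on $\cR$ such that $\int\xi\dd\lambda\le\Gamma_F$. For $T<1$, the \emph{resonance} $\rho(F)$ is the supremum of $|\lambda|$ over all packings of $F$.
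\end{definition}

\begin{theorem}\label{main}
Let $T>0$. A distribution $F$ belongs to $I_T$ if and only if $F\in A_T$ and $F$ has a packing $\lambda$ with
\begin{equation}\label{crit}
|\lambda|\ge q-c\qquad\text{and}\qquad\int k\dd\lambda\le c.
\end{equation}
For $T<1$ this reduces to a single inequality:
\begin{equation}\label{single}
I_T=\big\{F\in A_T:\ c(F)+\rho(F)\ge F([0,T])\big\}.
\end{equation}
\end{theorem}

For bounded densities, \eqref{single} is the inequality \eqref{intro}. Before proving the theorem we give a dual formula for $\rho$, which turns \eqref{single} into a system of weighted variation constraints.

\begin{proposition}\label{dual}
Let $T<1$ and $F\in A_T$. The supremum defining $\rho(F)$ is attained, and
\[
\rho(F)=\inf_w\int w\dd\Gamma_F,
\]
where $w$ ranges over the continuous functions $w\ge0$ on $K$ such that $\int w\dd\xi\ge1$ for all $(k,\xi)\in\cR$.
\end{proposition}

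\begin{proof}
Define packings and $\rho(\Gamma)$ in the same way for every finite measure $\Gamma$ on $K$. A packing of $\Gamma$ satisfies $\int(1+kS)\dd\lambda\le|\Gamma|$. By Remark \ref{compact}, the supremum is attained and $\rho$ is upper semicontinuous along weakly convergent sequences. It is also positively homogeneous and superadditive. By the Krein--\v Smulian theorem, the convex cone
\[
\mathcal C=\{(\Gamma,r):\Gamma\ge0,\ 0\le r\le\rho(\Gamma)\}
\]
is weak$^*$ closed.

Let $r>\rho(F)$. There are a continuous $w$ and a real $\alpha$ such that $\int w\dd\Gamma-\alpha r'\ge0$ for all $(\Gamma,r')\in\mathcal C$, while $\int w\dd\Gamma_F<\alpha r$. The points $(\Gamma,0)$ show that $w\ge0$. Hence $\alpha>0$, and we may take $\alpha=1$. The points $(\xi,1)$ then show that $w$ is admissible, so the infimum is at most $\rho(F)$. Conversely, $|\lambda|\le\iint w\dd\xi\dd\lambda\le\int w\dd\Gamma_F$ for every packing and every admissible $w$.
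\end{proof}

The sufficiency of \eqref{crit} rests on a cutting procedure. By a \emph{string} we mean a measure $B\xi+\ell_J$, where $\xi$ is a family and $J\subseteq[0,T]$ is an arbitrary interval, possibly empty. We will use the identity
\begin{equation}\label{overlap}
\ell+\ell_{[y,x]}=\ell_{[0,x]}+\ell_{[y,T]},\qquad 0\le y\le x\le T.
\end{equation}

\begin{proposition}\label{cut}
\begin{enumerate}
\item[(a)] For $0\le s\le r$, a string of mass $r$ is the sum of two strings of masses $s$ and $r-s$. If the given string is $B\xi$ with $\xi$ one-sided, the first summand can be taken of the same form.
\item[(b)] If $T\le1$, $k\ge1$ and $\eta$ is a string of mass $kS$, then $k\ell+\eta$ is a sum of $k$ members of $E_T^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $s<r$. List the pieces of the string: first $\ell_J$, then the two point masses, then the blocks. Put them into the first summand in this order, cutting the piece at which the mass $s$ is reached. A cut in $J$ leaves one interval in each summand, and a cut in a point mass leaves two point masses. For a cut in a block, give the first summand the part attached to the boundary. This is a block on the same side. The other part serves as the interval $J$ of the second summand.

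(b) By (a), $\eta$ is a sum of $k$ strings of mass $S$. By \eqref{overlap}, adding $\ell$ to any of them gives $B\xi$ for a covering family $\xi$ of length $1$.
\end{proof}

\begin{proposition}\label{one}
If $F\in A_T$ and $c(F)\ge1$, then $F\in C(E_T)$. If also $q=1$, then $F\in C(E_T^1)$.
\end{proposition}

\begin{proof}
Necessarily $T\le1$, and if $T=1$ then $F=\ell\in E_1^1$. Let $T<1$. By \eqref{canon}, $F$ is a mixture of the laws $\ell+SU_z$, $z\in K$, and $\ell+S\delta_\infty$. The last of these lies in $E_T$, and is absent if $q=1$. If $|z|=0$, then $\ell+SU_z\in E_T^1$.

If $|z|>0$, let $\eta_k$ consist of $\lfloor kS/|z|\rfloor$ copies of $\ell_z$ and a point mass at $0$ that brings the total mass to $kS$. By Proposition \ref{cut}(b), $\ell+\eta_k/k\in C(E_T^1)$. This measure converges to $\ell+SU_z$ as $k\to\infty$.
\end{proof}

\begin{proposition}\label{chain}
If $(k,\xi)\in\cR$, then $k\ell+B\xi$ is a sum of $k+1$ members of $E_T$. If $\xi$ is covering, they can be chosen in $E_T^1$.
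\end{proposition}

\begin{proof}
Suppose first that $\xi$ is covering. Then $T\le1+kS$, so $T\le1$. By \eqref{overlap}, $B\xi=\ell+\eta$ for a string $\eta$ of mass $(k+1)S$, and Proposition \ref{cut}(b) applies.

For general $\xi$ we use induction on $k$. The case $k=0$ is contained in Proposition \ref{kinds}. Let $k\ge1$, and let $\xi^-$ and $\xi^+$ be the left and right parts of $\xi$, with lengths $a$ and $b$. Thus $a+b=1+kS$.

If $a\ge1$, then $T\le1$. Use Proposition \ref{cut}(a) to cut a one-sided family of length $1$ from $\xi^-$. This gives a member of $E_T$. What remains of $B\xi$ is a string of mass $kS$, and Proposition \ref{cut}(b) finishes the argument. The case $b\ge1$ is symmetric.

If $a,b<1$, put $u=1-a$. We have $u\le T$: this is clear for $T\ge1$, and for $T<1$ it follows from $a=1+kS-b>S$. The families $\xi'=\xi^-+m_{[0,u]}$ and $\xi''=\xi^++m_{[u,T]}$ are one-sided, of lengths $1$ and $1+(k-1)S$. Also $\ell+B\xi=B\xi'+B\xi''$. Now $B\xi'\in E_T$, and the induction hypothesis applies to $(k-1,\xi'')$.
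\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part I: sufficiency]
Let $\lambda$ be a packing satisfying \eqref{crit}. By \eqref{canon},
\begin{equation}\label{mix}
F=\int(k\ell+B\xi)\dd\lambda+R+(1-q)\delta_\infty,
\end{equation}
where
\[
R=\Big(c-\int k\dd\lambda\Big)\ell+B\Big(\Gamma_F-\int\xi\dd\lambda\Big)\ge0.
\]
Since $k\ell+B\xi$ has mass $k+1$,
\[
|R|=q-|\lambda|-\int k\dd\lambda\le c-\int k\dd\lambda.
\]
So either $R=0$, or $R/|R|$ has slack at least $1$ by Proposition \ref{cancel}. By Propositions \ref{one} and \ref{chain}, \eqref{mix} expresses $F$ as a mixture of members of $C(E_T)=I_T$.

Now let $T<1$ and $c+\rho(F)\ge q$. If $c\ge q$, then $\lambda=0$ satisfies \eqref{crit}. Otherwise, scale down an optimal packing so that $|\lambda|=q-c$. Then
\[
q-c+S\int k\dd\lambda=\int|\xi|\dd\lambda\le|\Gamma_F|=q-cT,
\]
which gives $\int k\dd\lambda\le c$. As \eqref{crit} clearly implies $c+\rho(F)\ge q$, the two criteria are equivalent.
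\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part II: necessity]
Let $F\in C(E_T)$. Along a sequence $N\to\infty$, it is the weak limit of averages $N^{-1}\sum_{i=1}^NG_i$ with $G_i\in E_T$. We suppress the dependence of $G_i$ on $N$. Using Proposition \ref{kinds}, write
\[
G_i=\epsilon_i\ell+B\xi_i+p_i\delta_\infty,\qquad\epsilon_i\in\{0,1\}.
\]
Call $i$ \emph{regular} if this representation is of the second kind. For every other index, $\epsilon_i+p_i\ge1$.

After passing to a subsequence, $N^{-1}\sum\epsilon_i\to c'$ and $\Gamma_N:=N^{-1}\sum\xi_i\to\Gamma'$. Also $N^{-1}\sum p_i\to1-q$. Hence $F=c'\ell+B\Gamma'+(1-q)\delta_\infty$. Proposition \ref{cancel} shows that $F\in A_T$, and supplies a measure $\kappa$ satisfying \eqref{kappa}. The number of indices that are not regular is at most $N(c'+1-q)+o(N)$.

\underline{Step 1: pairing the blocks that cancel}. Fix $\varepsilon>0$. Divide $[0,T]$ into consecutive intervals $J_1,\dots,J_r$ of length less than $\varepsilon$, with $r\geq2$, so that $\Gamma'$ has no atom at a division point on either side. For $j\ge2$, the number of left blocks $[0,x]$ with $x\in J_j$ in the families $\xi_1,\dots,\xi_N$ is
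\[
N\int_{\{[0,x]:\,x\in J_j\}}|z|^{-1}\,\Gamma_N(\mathrm dz)\ge N\kappa(J_j)-o(N),
\]
by weak convergence and \eqref{kappa}. For $j=1$ there are infinitely many copies of $[0,0]$. The same statements hold for right blocks, with $J_r$ in the role of $J_1$. We can therefore select, for each $j$, a total of $N\kappa(J_j)+o(N)$ disjoint pairs $([0,x],[y,T])$ with $x,y\in J_j$.

Letting $\varepsilon$ tend to $0$ slowly with $N$, we obtain a collection $\mathcal E_N$ of disjoint pairs $e=([0,x_e],[y_e,T])$ such that
\begin{equation}\label{pairs}
|x_e-y_e|\le\varepsilon_N\to0,\qquad N^{-1}\sum_{e\in\mathcal E_N}\delta_{x_e}\to\kappa.
\end{equation}

\underline{Step 2: counting trees}. Form a multigraph on $\{1,\dots,N\}$ in which each pair joins the two indices that own its blocks. Loops are allowed. In a connected component, the number of vertices minus the number of edges is $1$ if the component is a tree, and at most $0$ otherwise. So at least $N-\#\mathcal E_N$ components are trees.

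Call a tree component \emph{good} if all its vertices are regular. The number of good components is at least
\begin{equation}\label{count}
N-N|\kappa|-N(c'+1-q)-o(N)=N(q-c)-o(N).
\end{equation}
For a good component $D$ with $k_D$ edges, pool its families and delete the paired blocks:
\[
\xi_D=\sum_{i\in D}\xi_i-\sum_{e\in D}\big(m_{[0,x_e]}+m_{[y_e,T]}\big).
\]
This is a family, and $|\xi_D|\le k_D+1$. The signed measure $\ell_{[0,x_e]}+\ell_{[y_e,T]}-\ell$ has total variation norm $|x_e-y_e|$. Therefore, in that norm,
\begin{equation}\label{close}
\Big\|B\xi_D+k_D\ell-\sum_{i\in D}G_i\Big\|\le k_D\varepsilon_N.
\end{equation}
In particular, $|\xi_D|$ differs from $1+k_DS$ by at most $k_D\varepsilon_N$. If $k_D=0$, then $D$ is a single regular index and $(0,\xi_D)\in\cR$.

\underline{Step 3: passing to the limit}. Let $\lambda_N=N^{-1}\sum_D\delta_{(k_D,\xi_D)}$, where $D$ runs over the good components. Then $\int(k+1)\dd\lambda_N\le1$. By Remark \ref{compact} we may assume that $\lambda_N\to\lambda$ weakly. Every point in the support of $\lambda$ is a limit of points $(k_D,\xi_D)$, so Step 2 shows that $\lambda$ is carried by $\cR$.

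By \eqref{count}, $|\lambda|\ge q-c$. Next,
\[
\int k\dd\lambda\le\lim_N\frac{\#\mathcal E_N}{N}=|\kappa|\le c.
\]
Finally,
\[
\int\xi\dd\lambda_N\le\Gamma_N-N^{-1}\sum_{e\in\mathcal E_N}\big(m_{[0,x_e]}+m_{[y_e,T]}\big),
\]
and the right side converges to $\Gamma_F$ by \eqref{pairs} and \eqref{kappa}. Testing against non-negative continuous functions on $K$ gives $\int\xi\dd\lambda\le\Gamma_F$. Thus $\lambda$ is a packing satisfying \eqref{crit}.
\end{proof}

For step densities the criterion becomes finite.

\begin{corollary}\label{step}
Let $T<1$, and let $F\in A_T$ have no mass at $0$ or $T$. Suppose that $f$ is a step function with jumps at $t_1,\dots,t_d$. Then $\rho(F)$ is the value of a finite linear program, whose constraint bounds are the absolute sizes of the jumps.

If $\sum n_it_i\notin\mathbb Z+T\mathbb Z$ for every nonzero $n\in\mathbb Z^d$, as holds for almost every $(t_1,\dots,t_d)$, then $\rho(F)=0$. In this case $F\in I_T$ if and only if
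\[
\TV_{(0,T)}(f)+2F([0,T])\le f(0+)+f(T-).
\]
\end{corollary}

\begin{proof}
We have $\Gamma_F=\sum h_im_{z_i}$. Here $h_i$ is the absolute size of the $i$th jump, and $z_i$ is $[0,t_i]$ for a downward jump and $[t_i,T]$ for an upward one. A packing is carried by resonant families of the form $\sum n_im_{z_i}$ with $n\in\mathbb N_0^d$. Each such vector $n$ can be replaced by a coordinatewise minimal one, and by Dickson's lemma the set $\mathcal N$ of minimal vectors is finite. Hence
\[
\rho(F)=\max\Big\{\sum_{n\in\mathcal N}\lambda_n:\ \lambda_n\ge0,\ \sum_{n\in\mathcal N}\lambda_nn_i\le h_i\text{ for all }i\Big\}.
\]
The equation $\sum n_i|z_i|=1+kS$ implies $n\neq0$ and $\sum\pm n_it_i\in\mathbb Z+T\mathbb Z$. So $\mathcal N$ is empty under the stated assumption.
\end{proof}

\begin{exmp}\label{thomae}
Let $0<x<T<1$ and $0\le c<1$. Consider the probability density
\[
f=c+\frac{1-cT}{x}\,\mathbb I_{(0,x)}\qquad\text{on }(0,T).
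\]
Let $k$ be the least non-negative integer for which $(1+kS)/x$ is an integer. Then $\rho(F)=(1-cT)/(1+kS)$, and \eqref{single} becomes
\[
F\in I_T\quad\Longleftrightarrow\quad c\ge\frac{k}{k+1}.
\]
If no such $k$ exists, then $\rho(F)=0$ and $F\notin I_T$ for every $c<1$. Thus the constant $1$ in Proposition \ref{one} is optimal for every $T<1$. The example also shows that, even for one jump, the boundary of $I_T$ depends on the arithmetic of the jump point.
\end{exmp}

\begin{exmp}\label{exsaw}
Let $T<1$, let $\langle x\rangle$ be the distance from $x$ to $\mathbb Z$, and let $\omega=j/S$ for a positive integer $j$. Then $\langle\omega(1+kS)\rangle=\langle\omega\rangle$ for all $k$. If $\langle\omega\rangle>0$, subadditivity shows that $w(z)=\langle\omega|z|\rangle/(|z|\langle\omega\rangle)$, extended by continuity, is admissible in Proposition \ref{dual}. Hence every $F\in I_T$ satisfies
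\[
\langle\omega\rangle(q-c)\le\omega F(\{0,T\})+\int\langle\omega t\rangle\,\mu^-(\mathrm dt)+\int\langle\omega(T-t)\rangle\,\mu^+(\mathrm dt).
\]
\end{exmp}

\begin{exmp}
The uniform distribution on $[0,T]$ has $c=1/T$ and $\Gamma_F=0$. For $T>1$, a nonzero packing exists only if $1+kS=0$ for some $k$. In that case the packing of mass $1-1/T$ satisfies \eqref{crit}. So the uniform distribution lies in $I_T$ if and only if $T\le1$ or $T=1+1/k$ for a positive integer $k$.
\end{exmp}

\begin{remark}
Rescaling time from period $P$ to period $1$ multiplies the slack by $P$. Hence a distribution in $A_T$ with $c>0$ is attained for \emph{every} period $P\ge q/c$, as the packing $\lambda=0$ shows.
\end{remark}

\section{\textbf{Invariant intrinsic location functionals}}

Following \cite{SSW}, call $L$ \emph{invariant} if it never takes the value $\infty$ and $L(g,[a,a+1])$ modulo $1$ does not depend on $a$. The basic example is the location of the supremum, when it is unique on the circle. Let $I_T^1$ be the set of distributions of such functionals on $[0,T]$. By \cite[Corollary 4.5 and Theorem 4.7]{SSW}, $I_T^1=C(E_T^1)$ for $T\le1$, where c\`adl\`ag paths are allowed. In particular $I_1^1=\{\ell\}$.

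For $T<1$, let $\rho^1(F)$ be the supremum of $|\lambda|$ over the packings of $F$ that are carried by covering families.

\begin{theorem}\label{inv}
For $T<1$,
\[
I_T^1=\big\{F\in A_T:\ F(\{\infty\})=0,\ c(F)+\rho^1(F)\ge1\big\}.
\]
\end{theorem}

\begin{proof}
The covering property is closed, so the supremum defining $\rho^1$ is attained, as in Proposition \ref{dual}. Suppose that $F$ satisfies the stated conditions. As in Part I, we obtain \eqref{mix} with $q=1$ and with $\lambda$ carried by covering families. The second assertions of Propositions \ref{one} and \ref{chain} give $F\in C(E_T^1)$.

Conversely, let $F\in C(E_T^1)$, so that $q=1$. In Part II we can take $G_i=B\xi_i$ with each $\xi_i$ covering. Then $\sum_{i\in D}G_i\ge(k_D+1)\ell$. By \eqref{close}, every $(k,\xi)$ in the support of $\lambda$ satisfies $B\xi+k\ell\ge(k+1)\ell$, so $\xi$ is covering. Hence $\rho^1(F)\ge|\lambda|\ge1-c$.
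\end{proof}

Every member of $I_T^1$ has $f\ge1$ \cite[Proposition 4.4]{SSW}. For U-shaped densities, including monotone ones, this is the only restriction.

\begin{corollary}\label{ushape}
Let $T\le1$ and $F(\{\infty\})=0$. Suppose that, for some $t_0\in[0,T]$, the c\`adl\`ag density $f$ is non-increasing on $(0,t_0)$ and non-decreasing on $(t_0,T)$. Then $F\in I_T^1$ if and only if $f\ge1$.
\end{corollary}

\begin{proof}
For such a density, \eqref{slack} gives $c=\inf f$. So $f\ge1$ is sufficient by Proposition \ref{one}. It is necessary because every member of $C(E_T^1)$ dominates $\ell$.
\end{proof}

\section{\textbf{Convex densities and joint mixability}}

We first show that convexity removes the arithmetic obstructions of Example \ref{thomae}. The proof uses the classical fact that a non-increasing distribution of item sizes can be packed without waste, due to Karmarkar \cite{Kar} and Loulou \cite{Lou}. We include the short argument.

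\begin{proposition}\label{convex}
Let $T\le1$. Every distribution on $[0,T]\cup\{\infty\}$ that has a convex density on $(0,T)$ belongs to $I_T$.
\end{proposition}

\begin{proof}
As in Corollary \ref{ushape}, $c=\inf f\ge0$. It suffices to write $\Gamma_F=\int\xi\dd\lambda$ with $\lambda$ carried by one-sided families of length $1$. Indeed, taking $k=0$ then gives $|\lambda|=q-cT\ge q-c$, and \eqref{crit} holds.

The measures $\delta_{[0,0]}$ and $\delta_{[T,T]}$ are such families. The measure $\mu^-$ has a non-increasing density, so it is an integral of the measures $\ell_{(0,b)}$ with $b\le T$. The same is true of $\mu^+$ after reflection. It remains to represent $\int_0^bm_{[0,x]}\dd x$, measurably in $b$.

Choose $n\ge2$ with $1/n<b\le1/(n-1)$, and put $b'=2/n-b\in[0,1/n)$. Let $U$ be uniform on $[0,1]$, and write $\{\cdot\}$ for the fractional part. The pair $(U,1-U)$ and the triple $(U,\{U+\frac12\},1-\{2U\})$ have uniform marginals and constant sums. Combining and rescaling them gives $V_1,\dots,V_n$, each uniform on $[b',b]$, with sum $1$. Hence
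\[
\int_{b'}^bm_{[0,x]}\dd x=\frac{b-b'}{n}\,\mathbb E\Big[\sum_{i=1}^nm_{[0,V_i]}\Big]
\]
has the required form. If $b'>0$, repeat with $b'$ in place of $b$. The integer $n$ increases at each step, so these intervals exhaust $(0,b)$.
\end{proof}

\begin{remark}
If also $f(T-)=F(\{T\})=0$, the proof expresses $F$ as a mixture of $\delta_\infty$ and laws of left families. All of these arise from first hitting times, by the construction in Proposition \ref{long}. For such densities, the additional inequality assumed in \cite[Corollary 5.9]{SSW} is therefore unnecessary.
\end{remark}

Distributions $F_1,\dots,F_n$ on $\mathbb R$ are \emph{jointly mixable} if they have a coupling with constant sum; see \cite{WW}. In \cite[Proposition 5.6]{SSW}, joint mixability gives a sufficient condition for membership in $I_T$. We now show that any description of $I_T$ must in turn settle joint mixability for all bounded marginals. The last assertion below uses the connection between mixability and the partition problem found by Haus \cite{Haus}.

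\begin{theorem}\label{hard}
Fix $T>0$. From any compactly supported distributions $F_1,\dots,F_n$ one can construct explicitly a distribution $F\in A_T$, with a non-increasing density, such that
\[
F\in I_T\quad\Longleftrightarrow\quad(F_1,\dots,F_n)\text{ is jointly mixable}.
\]
For $T<1$ the same holds for $I_T^1$, with a density that need not be monotone. Deciding membership of step densities with rational data is NP-hard for $I_T$, and also for $I_T^1$ when $T<1$ is rational.
\end{theorem}

\begin{proof}
Joint mixability is unaffected by centering, by a common rescaling, and by adding point masses to the list. So we may assume that $n>\max\{2,2/T\}$, and that $Y_i\sim F_i$ satisfies $\mathbb EY_i=0$ and $|Y_i|\le1/(2n)$. Put
\[
\beta=n+1,\qquad d_i=\beta^n+\beta^{i-1},\qquad D=\sum_{i=1}^nd_i,\qquad Z_i=\frac{d_i+Y_i}{D}.
\]
Since $n\beta^n<D<(n+1)\beta^n$, we have $1/(n+1)<Z_i<2/n<T$. The supports of the $Z_i$ are disjoint.

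We claim that any list of numbers from these supports with sum $1$ contains exactly one number from each. Let $r_i$ of them come from the $i$th support. The lower bound on $Z_i$ gives $\sum r_i\le n$. Hence $|\sum r_id_i-D|\le1/2$, and so $\sum r_id_i=D$. Reducing modulo $\beta^n$ gives $\sum r_i\beta^{i-1}=\sum\beta^{i-1}$, because both sides are less than $\beta^n$. Uniqueness of expansions in base $\beta$ gives $r_i=1$ for all $i$.

Let $F$ have the probability density $f(t)=\sum_i\mathbb P(Z_i>t)$. Then $c=0$, $q=1$ and $\Gamma_F=\sum_i\mathbb E\,m_{[0,Z_i]}$. By Theorem \ref{main}, $F\in I_T$ if and only if $\Gamma_F$ is the mean of a random left family of length $1$. By the claim, such a random family is the same as a coupling of the $Z_i$ with sum $1$. This proves the first assertion.

For $I_T^1$, put $u=S/n$ and $Z_i'=(S+u)Z_i$, so that $u<Z_i'<T$. Take
\[
f(t)=\mathbb I_{[u,T)}(t)+\sum_i\mathbb P(Z_i'>t).
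\]
Again $c=0$ and $q=1$, and now $\Gamma_F=m_{[u,T]}+\sum_i\mathbb E\,m_{[0,Z_i']}$. Resonant families have length at least $1$ and $|\Gamma_F|=1$. So by Theorem \ref{inv}, $F\in I_T^1$ if and only if $\Gamma_F$ is the mean of a random covering family of length $1$. Such a family must contain $[u,T]$. The mean number of copies of this block is one, so there is exactly one. The left blocks then have total length $S+u$, and the claim yields a coupling with constant sum. Conversely, such a coupling gives covering families, because $Z_i'>u$.

Finally, for positive integers $a_1,\dots,a_n$, the uniform distributions on $\{-a_i,a_i\}$ are jointly mixable if and only if $\sum\pm a_i=0$ for some choice of signs. This is the NP-complete partition problem \cite{Karp}. For these marginals the densities above are step functions with rational data, computable in polynomial time.
\end{proof}

\begin{remark}
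The resonance can be evaluated in closed form in the cases of Corollary \ref{step} and Example \ref{thomae} described above. Theorem \ref{hard} shows that, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time can replace \eqref{crit} in general.
\end{remark}

\end{document}
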